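\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\wB}{\widetilde{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
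\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Growth of the Fourier interpolation basis]{Growth of the Fourier interpolation basis\\ in dimensions 3 and 4\\ and the Ramanujan--Petersson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radchenko and Sun wrote the basis functions of radial Fourier interpolation in dimensions 4 and 3 as an arithmetic term plus a series of real-variable Kloosterman sums. They bounded these series by $n^{3/4+\ep}$ and $n^{1/2+\ep}$, and conjectured the exponents $1/2$ and $1/4$. We obtain the exponents $21/32$ and $4/9$, and prove the conjectured bounds for almost all $n$. In dimension 4 we show that the local $L^2$ norm has growth exponent exactly $1/2+\theta$, where $\theta$ is the Ramanujan--Petersson exponent for Maass forms on $\Gamma_0(4)$. In particular, the conjecture of Radchenko and Sun implies that $\theta=0$.
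\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The interpolation formula of Radchenko and Viazovska \cite{RV} recovers an even Schwartz function from samples of the function and of its Fourier transform at the square roots of integers. By \cite{BRS} it has a version for radial Schwartz functions on $\R^d$:
\[
f(r)=\sum_{n\ge0}a_{d,n}(r)f(\sqrt n)+\sum_{n\ge0}\widetilde a_{d,n}(r)\widehat f(\sqrt n).
\]
For $d\le4$ and fixed $r$, the basis functions are $O(n^{d/4+\ep})$ \cite{BRS}; for the dependence on $r$ when $d=1$ see \cite{BBRSS}. Building on a construction of Stoller \cite{Sto}, Radchenko and Sun \cite[Theorems 1.2 and 1.3]{RS} proved that for $n\ge1$
\begin{align}
a_{4,n}(r)&=B_{4,n}(r)+\frac{8\sin(\pi r^2)}{\pi r^2}\Big(\sigma_1(\tfrac n2)-(-1)^n\sigma_1(n)\Big),\notag\\
a_{3,n}(r)&=B_{3,n}(r)-\frac{\sin(\pi r^2)}{r\sinh(\pi r)}\Big(8H(n)+\frac{r_3(n)}6\Big),\label{eq:a3}
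\end{align}
and that the same identities hold with $\widetilde a_{d,n}$ and $\wB_{d,n}$. Here $H(n)$ is the Hurwitz class number, $r_3(n)$ counts representations by three squares, and $B_{d,n}$, $\wB_{d,n}$ are series of real-variable Kloosterman sums, recalled in \S\ref{sec:kl}. For $r^2n\ge1$ they showed that
\begin{equation}\label{eq:old}
\begin{split}
B_{4,n}(r),\,\wB_{4,n}(r)&\ll_\ep(r^{-1}+r^{-\frac12+\ep})\,n^{\frac34+\ep},\\
B_{3,n}(r),\,\wB_{3,n}(r)&\ll_\ep(r^{-\frac12}+r^{\ep})\,n^{\frac12+\ep}.
\end{split}
\end{equation}
These exponents come from the Weil bound, and we know of no later improvement. The expected bounds \cite[Conjecture 10.1]{RS} are
\begin{equation}\label{eq:conj}
B_{d,n}(r),\ \wB_{d,n}(r)\ll_{\ep,r_0}n^{\frac{d-2}4+\ep}\qquad(r\ge r_0>0,\ d=3,4).
\end{equation}

In this paper we improve \eqref{eq:old} by a power of $n$ and relate \eqref{eq:conj} to Hecke eigenvalues. Let $\theta\ge0$ be the least number such that
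\[
|\lambda_f(p)|\le p^\theta+p^{-\theta}
\]
for all primes $p$ and all Maass newforms $f$ of level dividing $4$ and trivial character. The Ramanujan--Petersson conjecture for these forms says that $\theta=0$, and Kim and Sarnak \cite{KS} proved $\theta\le\frac7{64}$. Throughout, $I\subset(0,\infty)$ is any fixed compact interval of positive length.

Our result in dimension $4$ is the following.

\begin{theorem}\label{thm:4}
Let $\ep>0$.
\begin{itemize}
\item[(1)] For all $r>0$ and $n\ge1$,
\[
B_{4,n}(r),\ \wB_{4,n}(r)\ll_\ep(r^{-\frac32}+r^{-\frac12+\ep})\,n^{\frac7{12}+\frac{2\theta}3+\ep},
\qquad\text{where }\tfrac7{12}+\tfrac{2\theta}3\le\tfrac{21}{32}.
\]
\item[(2)] We have $\|B_{4,n}\|_{L^2(I)},\ \|\wB_{4,n}\|_{L^2(I)}\ll_{\ep,I}n^{\frac12+\theta+\ep}$.
\item[(3)] The exponent in \textup{(2)} is exact:
\[
\limsup_{n\to\infty}\frac{\log\|B_{4,n}\|_{L^2(I)}}{\log n}=\frac12+\theta.
\]
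\end{itemize}
\end{theorem}

In dimension $3$, central values of $L$-functions take the place of Hecke eigenvalues.

\begin{theorem}\label{thm:3}
Let $\ep>0$.
\begin{itemize}
\item[(1)] For all $r>0$ and $n\ge1$,
\[
B_{3,n}(r),\ \wB_{3,n}(r)\ll_\ep(r^{-1}+r^{\ep})\,n^{\frac49+\ep}.
\]
\item[(2)] We have $\|B_{3,n}\|_{L^2(I)},\ \|\wB_{3,n}\|_{L^2(I)}\ll_{\ep,I}n^{\frac5{12}+\ep}$.
\item[(3)] Uniformly for $0<r\le1$ we have $B_{3,n}(r),\ \wB_{3,n}(r)\ll_\ep n^{\frac12+\ep}$.
\end{itemize}
\end{theorem}

\begin{remark}
The exponent $\frac5{12}$ is that of the Weyl bound for coefficients of cusp forms of weight $3/2$. For $r^2n\le1$ the exponent in \cite{RS} lies between $\frac{437}{588}$ and $\frac34$. Part (3) replaces it by the optimal one, since $\wB_{3,n}(0)=8H(n)+\frac23r_3(n)$ by \cite{RS}, and $H(n)+r_3(n)\gg_\ep n^{1/2-\ep}$ for all $n\ge1$ by Siegel's theorem.
\end{remark}

On average over $n$ we reach the conjectured exponents, and show that they cannot be lowered.

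\begin{theorem}\label{thm:avg}
Let $d\in\{3,4\}$ and $\ep>0$. For large $N$,
\[
\sum_{n\le N}\sup_{r\in I}|B_{d,n}(r)|^2\ll_{\ep,I}N^{\frac d2+\ep},
\qquad
\sum_{n\le N}\|B_{d,n}\|_{L^2(I)}^2\gg_{\ep,I}N^{\frac d2-\ep},
\]
and the same holds for $\wB_{d,n}$. If $d=4$, the supremum may be taken over all $r\ge r_0$, for any fixed $r_0>0$.
\end{theorem}

Thus, for each $\ep>0$, the bound \eqref{eq:conj} holds for all $n$ outside a set of density zero. It holds as stated if $d=4$, and for $r\in I$ if $d=3$.

\subsection{Two consequences}

In \eqref{eq:old} the bound for $B_{3,n}$ is as large as the class number term in \eqref{eq:a3}. Theorem~\ref{thm:3} and Siegel's theorem turn \eqref{eq:a3} into an asymptotic formula.

\begin{corollary}
Fix $r>0$ with $r^2\notin\Z$. Then both $a_{3,n}(r)$ and $\widetilde a_{3,n}(r)$ are equal to
\[
-\frac{\sin(\pi r^2)}{r\sinh(\pi r)}\Big(8H(n)+\frac{r_3(n)}6\Big)\Big(1+O_{r,\ep}\big(n^{-\frac1{18}+\ep}\big)\Big).
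\]
\end{corollary}

We do not prove \eqref{eq:conj} for every $n$. The next corollary shows what such a proof would entail.

\begin{corollary}\label{cor:RP}
The bound $\|B_{4,n}\|_{L^2(I)}\ll_\ep n^{1/2+\ep}$ holds for all $\ep>0$ if and only if $\theta=0$. Moreover, for all $r>0$ outside a meagre set,
\[
\limsup_{n\to\infty}\frac{\log|B_{4,n}(r)|}{\log n}\ge\frac12+\theta.
\]
Hence \eqref{eq:conj}, even with a constant depending on $r$, implies the Ramanujan--Petersson conjecture for Maass forms on $\Gamma_0(4)$, and in particular on $\SL_2(\Z)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:4}(3). For $j\ge1$, the set of $r>0$ such that $|B_{4,n}(r)|\le jn^{1/2+\theta-1/j}$ for all $n$ is closed, and by the same theorem it contains no interval. Now apply Baire's theorem.
\end{proof}

\subsection{Relation with earlier work}

Using the Weil bound for small moduli and spectral theory for large ones is the strategy of Sarnak and Tsimerman \cite{ST}. Steiner \cite{Ste} applied it to classical Kloosterman sums with an oscillating weight like the one that occurs here. In half-integral weight, Andersen and Duke \cite{AD} and Andersen and Wu \cite{AW} combined it with Waldspurger's formula and a cubic moment of $L$-values, and we use that input as they do.

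A real-variable Kloosterman sum is a slowly convergent series of ordinary ones, and estimating this series term by term loses too much. We instead write the sum over the moduli in terms of Fourier coefficients of Poincar\'e series on the metaplectic group. We bound these coefficients by Sobolev norms, and the norms by counting matrices. Poincar\'e series supported on the big Bruhat cell go back to Cogdell and Piatetski-Shapiro \cite{CPS}. Related uses of Sobolev norms and of counting bounds for $L^2$ norms appear in \cite{BH} and \cite{GM}.

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:coef} bounds Fourier coefficients by Sobolev norms, and Section~\ref{sec:poinc} deduces our main estimate for real-variable Kloosterman sums. Sections~\ref{sec:upper}, \ref{sec:avg} and~\ref{sec:lower} contain the proofs of the theorems, and Section~\ref{sec:end} describes what remains open.

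\section{Preliminaries and notation}\label{sec:prelim}

Let $d\in\{3,4\}$ and $k=d/2$. Put
\[
\vartheta=\theta\quad\text{if }d=4,\qquad\vartheta=\tfrac16\quad\text{if }d=3.
\]
The small number $\ep>0$ may change from line to line, and implied constants may depend on it. We write $\|\cdot\|_\times$ for the norm of $L^2((0,\infty),dy/y)$. A \emph{dyadic} number is an element of $\{1,2,4,\dots\}$.

\subsection{Kloosterman sums}\label{sec:kl}

Let $\Gamma_\Theta$ be the theta group and $\nu_\Theta$ the multiplier system of $\Theta(\tau)=\sum_{m\in\Z}e^{\pi im^2\tau}$. Fix a sign and define a multiplier system on $\Gamma_\Theta$ by
\[
\nu(\gamma)=(\pm1)^c\,\nu_\Theta(\gamma)^d,\qquad\gamma=\begin{pmatrix}a&*\\c&a'\end{pmatrix}.
\]
For $c\ge1$ let $\mR_c$ be the set of such $\gamma\in\Gamma_\Theta$ with $|a|<c$ and $|a'|<c$. As $\gamma$ runs over $\mR_c$, each of $a$ and $a'$ runs once over the integers in $(-c,c)$ that are coprime to $c$ and of the opposite parity. For a function $h$ on $(-1,1)$ and $n\in\Z$ put
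\[
K_h(n,c)=\sum_{\gamma\in\mR_c}\overline{\nu(\gamma)}\,h(a/c)\,e^{\pi ina'/c}.
\]
When $h(u)=e^{\pi ixu}$ with $x\in\C$, we write $K(x,n,c)$. Up to the factor $(\pm1)^c$, this is the sum denoted in \cite{RS} by $K$ for even $c$ and by $\widetilde K$ for odd $c$. Let
\begin{equation}\label{eq:S}
\mS(r,n)=\sum_{c\ge1}\frac{K(r^2,n,c)}cJ_{k-1}\Big(\frac{2\pi r\sqrt n}c\Big).
\end{equation}
Up to roots of unity, $B_{d,n}(r)$ and $\wB_{d,n}(r)$ are $\pi(n/r^2)^{(k-1)/2}$ times the subseries of \eqref{eq:S} over even and odd $c$, respectively. These subseries are half the sum and half the difference of the series for the two signs. So for upper bounds it is enough to treat $\mS(r,n)$.

For $l\in\Z$, $n\ge1$ and $x>0$ we have the Weil bounds
\begin{equation}\label{eq:weil}
K(l,n,c),\ K(x,n,c)\ll(n,c)^{\frac12}c^{\frac12+\ep},\qquad K(l,l,c)\ll(l,c)^{\frac12}c^{\frac12+\ep},
\end{equation}
see \cite[Proposition 2.2, \S4, \S7.1, Lemmas 5.1 and 8.1]{RS}. If $d=4$, then $K(0,n,c)$ is a Ramanujan sum up to sign, so it is $O((n,c))$. If $d=3$, then $K(0,0,c)=0$ unless $c$ or $2c$ is a square \cite[\S7.2]{RS}. Finally,
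\begin{equation}\label{eq:crude}
\sum_{c\le t}\frac{K(r^2,n,c)}c\ll(nt)^{\frac{k-1}2+\ep}\qquad(t\ge\max(1,r^2)).
\end{equation}
This follows from \eqref{eq:weil} for $d=4$, and from \cite[Proposition 8.3]{RS} for $d=3$.

\subsection{The metaplectic group}

Let $G$ be the metaplectic double cover of $\SL_2(\R)$. We lift matrices to $G$ using the principal square root of the automorphy factor, and put
\[
\bn(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\bw(c)=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}.
\]
Let $\Gamma$ be the inverse image of $\Gamma_\Theta$ in $G$, and let $\Gamma_\infty$ be generated by $\bn(2)$ and the centre of $G$. Then $\nu$ becomes a character of $\Gamma$.

Modulo the centre, an element of the big Bruhat cell is uniquely $\bn(u)\bw(c)\bn(v)$ with $c>0$. We use $(u,c,v)$ as coordinates. Haar measure is $c\,du\,dc\,dv$, and $\gamma\in\mR_c$ has coordinates $(a/c,c,a'/c)$. Right multiplication by $\ba(y)$ sends $(u,c,v)$ to $(u,c\sqrt y,v/y)$. Differentiating on the right along the diagonal and the two unipotent subgroups gives the vector fields
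\begin{equation}\label{eq:fields}
\sH=\tfrac12c\partial_c-v\partial_v,\qquad
\mathsf E=\partial_v,\qquad
\mathsf E'=-c^{-2}\partial_u+vc\partial_c-v^2\partial_v.
\end{equation}
The Casimir operator is therefore
\begin{equation}\label{eq:casimir}
\Omega=-(\sH^2+\sH+\mathsf E'\mathsf E)=-\tfrac14(c\partial_c)^2-\tfrac12c\partial_c+c^{-2}\partial_u\partial_v.
\end{equation}

\subsection{Newforms and $L$-functions}

For a Maass or holomorphic newform $f$ of level dividing $4$, let $T_f$ be $1$ plus the size of its spectral parameter or weight. There are $O(T^2)$ such forms with $T_f\le T$. We have $\lambda_f(n)\ll n^{\theta+\ep}$, where Deligne's theorem covers the holomorphic forms. By \cite{HL} and \cite[Chapter 8]{Iw},
\begin{equation}\label{eq:HL}
T_f^{-\ep}\ll L(1,\Ad f)\ll T_f^\ep,\qquad\sum_{n\le N}|\lambda_f(n)|^2\ll N(NT_f)^\ep.
\end{equation}

For a primitive quadratic character $\chi$ of conductor $q$ we need the Weyl bound \cite{Yo,PY}
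\begin{equation}\label{eq:weyl}
L(\tfrac12+it,\chi)\ll\big(q(1+|t|)\big)^{\frac16+\ep}
\end{equation}
and the cubic moment
\begin{equation}\label{eq:cubic}
\sum_{T_f\le T}L(\tfrac12,f\otimes\chi)^3\ll(qT^2)^{1+\ep}.
\end{equation}
The sum is over Maass and holomorphic newforms of level $1$ or $2$, and its terms are non-negative. Bounds of this type are due to Conrey and Iwaniec \cite{CI} and Young \cite{Yo}. For Maass forms, \eqref{eq:cubic} follows from \cite[Theorem 4.1]{AW}. For holomorphic forms it is the case $q_1=q$, $q_2\in\{1,2\}$, $U=T$ of the Eisenstein analogue of \cite[Theorem 1.2]{GHLN}. That analogue is stated there together with the changes needed in the proof; see also \cite[(6.3)]{HR}. Only parts (1) and (2) of Theorem~\ref{thm:3} depend on \eqref{eq:weyl} and \eqref{eq:cubic}.

\section{Fourier coefficients of automorphic functions}\label{sec:coef}

Let $\mathcal H$ be the $L^2$ space of functions on $G$ such that $\phi(\gamma g)=\nu(\gamma)\phi(g)$ for all $\gamma$ above $\Gamma(2)$. The substitution $\tau\mapsto2\tau$ identifies $\Gamma(2)$ with $\Gamma_0(4)$ and $\nu_\Theta$ with the usual theta multiplier. For $n\ge1$ put
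\[
W_n(\phi;y)=\frac12\int_{-1}^1\phi(\bn(v)\ba(y))e^{-\pi inv}\,dv.
\]

We write the spectral decomposition as $\mathcal H=\int^\oplus\varpi\,d\mu(\varpi)$. Here $\mu$ is counting measure on the irreducible summands of the discrete spectrum, and a multiple of Lebesgue measure on each of the finitely many families of unitary Eisenstein series. Let $\lambda_\varpi$ be the eigenvalue of $\Omega$ on $\varpi$, and let $T_\varpi=1+|\lambda_\varpi|^{1/2}$. Define
\[
\varrho_\varpi(n)=\sup_\phi\frac{n\,\|W_n(\phi;\cdot)\|_\times^2}{\|\phi\|^2},\qquad
\mA(n)=1+\int\varrho_\varpi(n)\,T_\varpi^{-2-2\ep}\,d\mu(\varpi),
\]
where the supremum is over the non-zero smooth vectors of $\varpi$.

\begin{lemma}\label{lem:sob}
Let $\phi\in\mathcal H$ be smooth and compactly supported modulo $\Gamma$. Suppose that $T\ge1$ and $\|\Omega^i\sH^j\phi\|\le QT^{2i}Z^j$ for $i,j\in\{0,1\}$. Then
\[
|W_n(\phi;1)|^2\ll n^{-1}\mA(n)\,Q^2T^{2+2\ep}Z.
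\]
\end{lemma}

\begin{proof}
The expansion $\phi=\int\phi_\varpi\,d\mu$ converges locally uniformly. By the inequalities of Minkowski, Cauchy--Schwarz and H\"older,
\begin{align*}
n\|W_n(\phi;\cdot)\|_\times^2&\le\Big(\int\varrho_\varpi(n)^{\frac12}\|\phi_\varpi\|\,d\mu\Big)^2
\le\mA(n)\int T_\varpi^{2+2\ep}\|\phi_\varpi\|^2\,d\mu\\
&\ll\mA(n)\|\phi\|^{1-\ep}\big(\|\phi\|+\|\Omega\phi\|\big)^{1+\ep}.
\end{align*}
The same holds for $\sH\phi$. Now $y\partial_yW_n(\phi;y)=W_n(\sH\phi;y)$, and $W_n(\phi;y)=0$ for large $y$. Hence $|W_n(\phi;1)|^2\le2\|W_n(\phi;\cdot)\|_\times\|W_n(\sH\phi;\cdot)\|_\times$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:A}
The cuspidal summands can be chosen so that $\mA(n)\ll n^{2\vartheta+\ep}$. For $d=4$ we then also have $\sum_{n\le N}\mA(n)\ll N^{1+\ep}$.
\end{proposition}

The proof occupies the rest of the section. For the first claim it suffices to show that
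\begin{equation}\label{eq:rho}
\int_{T_\varpi\le T}\varrho_\varpi(n)\,d\mu\ll T^{2+\ep}n^{2\vartheta+\ep}.
\end{equation}

\subsection{The non-cuspidal spectrum}

The residual spectrum consists of the constants if $d=4$, and is generated by $\overline\Theta$ if $d=3$. In both cases $W_n$ vanishes on it for $n\ge1$.

An Eisenstein series $\phi$ with parameter $s=\frac12+it$ is built from a vector in an induced representation. Let $\phi_0(v)$ be the value of this vector at $\bw(1)\bn(v)$, so that $\|\phi\|\asymp\|\phi_0\|_{L^2(\R)}$. Unfolding and analytic continuation give
\[
W_n(\phi;y)=\tfrac12\mathcal Z_n(s)\,y^{1-s}\int_\R\phi_0(v)e^{-\pi inyv}\,dv,
\]
where $\mathcal Z_n(s)$ is the Dirichlet series of Kloosterman sums with indices $(0,n)$ attached to the cusp. By Plancherel's theorem, $\varrho_\varpi(n)\ll|\mathcal Z_n(s)|^2$.

If $d=4$, then $\mathcal Z_n(s)\ll n^\ep|\zeta(1+2it)|^{-1}$, so $\varrho_\varpi(n)\ll(nT_\varpi)^\ep$. If $d=3$, the singular cusps are $\infty$ and $0$, and the Euler products in \cite[\S7.2]{RS} give
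\[
\mathcal Z_n(s)\ll n^\ep\,|L(\tfrac12+2it,\chi_{-n})|\,|\zeta(1+4it)|^{-1}.
\]
Here $\chi_{-n}$ is the character of $\Q(\sqrt{-n})$. By \eqref{eq:weyl}, this part of the spectrum satisfies \eqref{eq:rho}.

\subsection{Cusp forms in weight 2}\label{sec:w2}

Choose each cuspidal $\varpi$ inside the space generated by the shifts $f(e\tau)$, $e\mid4$, of a single newform $f$. Suppose first that $\phi$ belongs to the representation generated by $f$ itself. Then
\[
W_n(\phi;y)=\frac{\lambda_f(n)}{\sqrt n}W_1(\phi;ny),\qquad\|W_1(\phi;\cdot)\|_\times^2\ll\frac{\|\phi\|^2}{L(1,\Ad f)},
\]
the latter by the Rankin--Selberg method. Since $\theta<\frac12$, the shifts can be orthonormalized with bounded coefficients; see \cite[\S2]{BH} for these facts. By \eqref{eq:HL} we obtain
\[
\varrho_\varpi(n)\ll T_\varpi^\ep\sum_{e\mid(4,n)}|\lambda_f(n/e)|^2.
\]
This gives \eqref{eq:rho}. Summing over $n\le N$ with \eqref{eq:HL} gives the second claim of Proposition~\ref{prop:A}.

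\subsection{Cusp forms in weight \texorpdfstring{$3/2$}{3/2}}

There are no cusp forms of weight $1/2$ or $3/2$ on $\Gamma_0(4)$, so the cuspidal spectrum contains no unary theta series. We can therefore choose each $\varpi$ inside a space
\[
V=\tilde\pi_\infty\otimes X\otimes\bigotimes_{p>2}\phi_p.
\]
Here $\tilde\pi$ is a cuspidal representation of the adelic metaplectic group with a cuspidal Shimura lift, the $\phi_p$ are spherical vectors, and $X\subset\tilde\pi_2$ is the space of vectors of level $4$. We use the following facts about the Shimura correspondence; see \cite{Ni}, \cite[\S\S3, 9]{BM}, and \cite{LS} for the prime $2$.
\begin{itemize}
\item[(a)] The lift is a newform $f$ of level $1$ or $2$ with $T_f\asymp T_\varpi$, and each $f$ arises from $O(1)$ summands $\varpi$.
\item[(b)] For odd $p$, the Hecke operator $T(p^2)$ has normalized eigenvalue $\lambda_f(p)$ on $V$.
\item[(c)] We have $\dim X\le2$. The contraction $\sU\phi(g)=\frac14\sum_{j\bmod4}\phi(\ba(\frac14)\bn(2j)g)$ acts on $V$ through $X$, and the eigenvalues of $2\sU$ are Satake parameters of $f$ at $2$.
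\end{itemize}

Write $n=4^jm^2t$ with $m$ odd and $t$ square-free, and let $\phi\in V$ be a pure tensor. We use Waldspurger's formula in the form of Baruch and Mao \cite[Theorem 4.2]{BM}. It says that either $W_t$ vanishes on $V$, or
\[
\frac{|W_t(\phi;1)|^2}{\|\phi\|^2}=c_f\,\frac{L^{(2)}(\frac12,f\otimes\chi_{-t})}{t\,|t|_2}\prod_{v\in\{2,\infty\}}\frac{|\ell_v(\phi_v)|^2}{\|\phi_v\|^2}.
\]
The superscript means that the Euler factor at $2$ is omitted, and $c_f\asymp L(1,\Ad f)^{-1}$ by the Rankin--Selberg method. The local Whittaker functionals are normalized in \cite[\S2.2]{BM} in such a way that
\[
\int_{\Q_v^\times}|\ell_v(\operatorname{diag}(a,a^{-1})\phi_v)|^2\,d^\times a\ll\|\phi_v\|^2.
\]
As $\Z_2^\times$ acts on $X$ by scalars, this gives $|\ell_2(\phi_2)|\ll\|\phi_2\|$. Translating $\phi$ by $\ba(y)$ and integrating over $y$, we obtain
\begin{equation}\label{eq:wald}
t\,\|W_t(\phi;\cdot)\|_\times^2\ll T_f^\ep\,L(\tfrac12,f\otimes\chi_{-t})\,\|\phi\|^2.
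\end{equation}

By (b) and Shimura's relations,
\[
m\|W_{m^2t}(\phi;\cdot)\|_\times\le\sum_{e\mid m}\frac{|\lambda_f(m/e)|}{\sqrt e}\,\|W_t(\phi;\cdot)\|_\times\ll m^{\theta+\ep}\|W_t(\phi;\cdot)\|_\times.
\]
Also $W_n(\phi;y)=W_{m^2t}(\sU^j\phi;4^jy)$. Putting $\sU$ in triangular form, we see from (c) that $\|\sU^j\|\ll(j+1)2^{-j(1-\theta)}$ on $V$. Together with \eqref{eq:wald} this yields
\[
\varrho_\varpi(n)\ll(nT_f)^\ep\,(n/t)^\theta\,L(\tfrac12,f\otimes\chi_{-t}).
\]
By (a), H\"older's inequality and \eqref{eq:cubic}, the sum over $T_\varpi\le T$ is $\ll T^{2+\ep}n^\ep(n/t)^\theta t^{1/3}$. Since $\theta\le\frac13$, this proves \eqref{eq:rho} and Proposition~\ref{prop:A}.\qed

\section{Poincar\'e series and real-variable Kloosterman sums}\label{sec:poinc}

\subsection{Poincar\'e series supported on the big cell}

A \emph{seed of type $(C,\delta)$} is a smooth function $F(u,c,v)$ that is $2$-periodic in $u$ and supported in $C/2\le c\le2C$, $|v|\le\delta$. We regard it as a function on $G$ that transforms by $\nu$ under the centre and vanishes off the big cell. Put
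\[
\|F\|^2=\iiint_{|u|\le1}|F|^2\,c\,du\,dc\,dv,\qquad
P_F(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\nu(\gamma)}F(\gamma g).
\]
Then $P_F\in\mathcal H$ is smooth and compactly supported modulo $\Gamma$. The map $F\mapsto P_F$ commutes with the operators \eqref{eq:fields}. The double coset decomposition gives
\begin{equation}\label{eq:unfold}
W_n(P_F;y)=\frac y2\sum_{c\ge1}\sum_{\gamma\in\mR_c}\overline{\nu(\gamma)}e^{\pi ina'/c}\int_\R F\Big(\frac ac,c\sqrt y,v\Big)e^{-\pi inyv}\,dv.
\end{equation}

\begin{lemma}\label{lem:norm}
Let $F$ be a seed of type $(C,\delta)$, and put $D=C^2\delta$.
\begin{itemize}
\item[(1)] We have $\|P_F\|^2\ll(1+D)\|F\|^2$.
\item[(2)] If $F=e^{\pi ilu}F_0(c,v)$ with $l\in\Z$ and $(d,l)\ne(4,0)$, then
\[
\|P_F\|^2\ll(1+|l|)^\ep(1+D)^{\frac12+\ep}\|F\|^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
After unfolding, $\|P_F\|^2$ is a constant multiple of
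\[
\|F\|^2+\sum_{q\ge1}\sum_{\gamma\in\mR_q}\overline{\nu(\gamma)}\,\mathcal I_\gamma,\qquad
\mathcal I_\gamma=\int F\big(\bn(\tfrac aq)\bw(q)g\big)\overline{F\big(\bn(-\tfrac{a'}q)g\big)}\,dg,
\]
where the integral is over $G$ modulo its centre. If $g$ has coordinates $(u,c,v)$, then $\bw(q)g$ has coordinates
\[
(u_1,c_1,v_1)=\Big(-\frac1{q^2u},\ qc|u|,\ v-\frac1{uc^2}\Big).
\]
On the support of the integrand, $c$ and $c_1$ lie in $[C/2,2C]$. This forces $|u|,|u_1|\le4/q$. Since also $|v-v_1|\le2\delta$, only $q\le32D$ contribute. Let $m_q(u_0)$ be the integral of $|F|^2$ over the region $|u-u_0|\le4/q$. By the invariance of Haar measure,
\[
|\mathcal I_\gamma|\le m_q(a/q)+m_q(-a'/q).
\]
The points $a/q$ are $1/q$-spaced, and so are the points $a'/q$. Hence $\sum_{\gamma\in\mR_q}|\mathcal I_\gamma|\ll\|F\|^2$, which proves (1).

In case (2) we have $m_q(u_0)=4\|F\|^2/q$, and $e^{-\pi il(a+a')/q}\mathcal I_\gamma$ depends only on $q$. Therefore
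\[
\|P_F\|^2\ll\|F\|^2\Big(1+\sum_{q\le32D}\frac{|K(l,l,q)|}q\Big).
\]
For $l\ne0$ we apply \eqref{eq:weil}. For $l=0$ and $d=3$ the sum has $O(D^{1/2})$ non-zero terms, each of size $O(1)$.
\end{proof}

\subsection{The main estimate}

The periodic extension of $e^{\pi ixu}$ from $(-1,1)$ has a jump at $u=\pm1$, which we now smooth. Fix a smooth function $\eta_*$ that vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. For $L\ge1$ and $|\im x|\le1$ put
\[
h_L(u)=e^{\pi ixu}\eta_*\big(L(1-u^2)\big)\qquad(|u|\le1).
\]
This extends to a smooth $2$-periodic function. For $j\ge1$, the $j$-th derivative of the second factor has $L^1$ norm $O(L^{j-1})$. Integration by parts therefore gives
\begin{equation}\label{eq:hL}
h_L(u)=\sum_{l\in\Z}\alpha_le^{\pi ilu},\qquad
\alpha_l\ll_j\frac1{1+|l-x|}\Big(1+\frac{|l-x|}L\Big)^{-j}\quad(j\ge0).
\end{equation}
Since $1-(a/c)^2\ge1/c$ on $\mR_c$, we have $K_{h_L}(n,c)=K(x,n,c)$ for $c\le L$.

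\begin{proposition}\label{prop:main}
Let $n\ge1$, $C\ge1$ and $|\im x|\le1$. Put $U=\sqrt n/C$, and let $Z\ge1+(1+|x|)^{1/2}U$. Suppose that $f$ is smooth, supported in $[C/2,2C]$, and satisfies $\|(c\partial_c)^jf\|_\times\le MZ^j$ for $0\le j\le3$. Then
\[
\sum_c\frac{K(x,n,c)}cf(c)\ll(nCZ)^\ep\,\mA(n)^{\frac12}\,MZ\Big(1+\frac Z{U^2}\Big)^{\frac14}.
\]
\end{proposition}

\begin{proof}
Fix a smooth $\omega\ge0$, supported in $[-\frac18,\frac18]$, with integral $1$. Put $\delta=Z/n$ and $D=C^2\delta=Z/U^2$. For a smooth $2$-periodic function $h$ consider the seed
\[
F(u,c,v)=h(u)\cdot\frac{f(c)}c\cdot\frac2\delta\,\omega\Big(\frac v\delta\Big)e^{\pi inv}.
\]
By \eqref{eq:unfold},
\[
\Sigma(h):=\sum_c\frac{K_h(n,c)}cf(c)=W_n(P_F;1).
\]
Suppose that $\|h\|\ll B$ and $\|h'\|\ll BL$ in $L^2(-1,1)$, and put $T^2=Z^2+LU^2$. On the last factor of $F$, the operator $v\partial_v$ costs a factor $O(1+n\delta)=O(Z)$, and $\partial_v$ costs $O(n)$. So \eqref{eq:fields} and \eqref{eq:casimir} give
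\[
\|\Omega^i\sH^jF\|\ll BM(n/Z)^{\frac12}\,T^{2i}Z^j\qquad(i,j\in\{0,1\}).
\]
These four functions are seeds of type $(C,\delta)$. If $h=e^{\pi ilu}$, they all have the form required in Lemma~\ref{lem:norm}(2). Lemmas~\ref{lem:sob} and~\ref{lem:norm} now yield
\begin{align}
\Sigma(h)&\ll\mA(n)^{\frac12}BM\,T^{1+\ep}(1+D)^{\frac12},\label{eq:gen}\\
\Sigma(e^{\pi ilu})&\ll\mA(n)^{\frac12}M\,(Z^2+|l|U^2)^{\frac12+\ep}(1+D)^{\frac14+\ep}\big(n(1+|l|)\big)^\ep.\label{eq:pure}
\end{align}
The bound \eqref{eq:pure} also holds in the excluded case $(d,l)=(4,0)$, because there $K(0,n,c)\ll(n,c)$ and $\sup|f|\ll MZ$.

Put $L_0=(Z/U)^2$, so that $L_0\ge1+|x|$. The sum in the proposition equals
\[
\Sigma(h_{L_0})+\sum_{\substack{L=2^jL_0<2C\\ j\ge0}}\Sigma(h_{2L}-h_L).
\]
For the first term we insert \eqref{eq:hL} with $j=1$ and apply \eqref{eq:pure}. Since
\[
Z^2+|l|U^2\ll Z^2\Big(1+\frac{|l-x|}{L_0}\Big),
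\]
the sum over $l$ converges and gives the stated bound.

The function $h_{2L}-h_L$ is supported where $1-u^2\le1/L$, and its derivative is $O(L)$ because $|x|\le L$. So \eqref{eq:gen} applies with $B=L^{-1/2}$ and $T\asymp L^{1/2}U$. It gives
\[
\Sigma(h_{2L}-h_L)\ll n^\ep\mA(n)^{\frac12}M\,U(1+D)^{\frac12}=n^\ep\mA(n)^{\frac12}M(U^2+Z)^{\frac12}.
\]
There are $O(\log2C)$ such terms, and $(U^2+Z)^{1/2}\ll Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:4}(1), (2) and Theorem~\ref{thm:3}}\label{sec:upper}

Fix a smooth function $\eta$, supported in $[\frac12,2]$, such that $\sum_C\eta(c/C)=1$ for $c\ge1$, where $C$ runs over dyadic numbers. Put
\[
\mS_C(x,r,n)=\sum_c\eta\Big(\frac cC\Big)\frac{K(x,n,c)}cJ_{k-1}\Big(\frac{2\pi r\sqrt n}c\Big),
\]
so that $\mS(r,n)=\sum_C\mS_C(r^2,r,n)$. Let $R=\max(1,r)$. For $C\ge(2nR)^{10}$, partial summation and \eqref{eq:crude} give $\mS_C(r^2,r,n)\ll(rn)^{k-1}C^{-(k-1)/2+\ep}$. Hence
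\begin{equation}\label{eq:tail}
\sum_{C>C_0}|\mS_C(r^2,r,n)|\ll r^{k-1}C_0^{-1/10}\qquad(C_0\ge(2nR)^{10}).
\end{equation}
This is acceptable in all our upper bounds, so we may assume that $C\le(2nR)^{10}$.

\subsection{Pointwise bounds}

Put $U=\sqrt n/C$ and $Y=RU$. We have
\[
(z\partial_z)^jJ_{k-1}(z)\ll_j(1+z)^j\min(z^{\frac12},z^{-\frac12}).
\]
Thus Proposition~\ref{prop:main} applies to $\mS_C(r^2,r,n)$ with $Z=1+2Y$ and $M\asymp(R/r)^{1/2}\min(Y^{1/2},Y^{-1/2})$. The factor $1+Z/U^2$ is $O(R^2Y^{-2})$ if $Y\le1$, and $O(R^2)$ if $Y\ge1$. In both cases we get
\begin{equation}\label{eq:spec}
\mS_C(r^2,r,n)\ll(nR)^\ep Rr^{-\frac12}\,\mA(n)^{\frac12}(1+Y)^{\frac12}.
\end{equation}
On the other hand, \eqref{eq:weil} and $C=R\sqrt n/Y$ give
\[
\mS_C(r^2,r,n)\ll(nR)^\ep MC^{\frac12}\ll(nR)^\ep Rr^{-\frac12}\,n^{\frac14}(1+Y)^{-1}.
\]
We multiply the power $\frac23$ of the first bound by the power $\frac13$ of the second, which eliminates $Y$. Using Proposition~\ref{prop:A} and summing over $C$, we obtain
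\[
\mS(r,n)\ll(r^{-\frac12}+r^{\frac12+\ep})\,n^{\frac1{12}+\frac{2\vartheta}3+\ep}.
\]
Multiplication by $(n/r^2)^{(k-1)/2}$ proves part (1) of both theorems.

For $d=3$ and $r\le1$, the bound $J_{1/2}(z)\ll z^{1/2}$ and \eqref{eq:weil} give $\mS_C(r^2,r,n)\ll r^{1/2}n^{1/4+\ep}$. Together with \eqref{eq:tail} this proves Theorem~\ref{thm:3}(3).

\subsection{Bounds in \texorpdfstring{$L^2(I)$}{L2(I)}}

From now on implied constants may depend on $I$. We must show that $\mS_C(r^2,r,n)$ has norm $O(n^{\vartheta+\ep})$ in $L^2(I)$. For $U\le1$ this follows from \eqref{eq:spec}, so let $U\ge1$.

Let $\mathcal X_I$ be the set of complex numbers within distance $1$ of $\{r^2:r\in I\}$. Since $\mS_C$ is entire in $x$, the mean value property gives
\begin{equation}\label{eq:freeze}
|\mS_C(r^2,r,n)|^2\le\int_{\mathcal X_I}|\mS_C(x,r,n)|^2\,d^2x\qquad(r\in I).
\end{equation}
So we may fix $x\in\mathcal X_I$. By duality, it is enough to bound the sum in Proposition~\ref{prop:main} for
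\[
f(c)=\eta\Big(\frac cC\Big)\int_I\psi(r)J_{k-1}\Big(\frac{2\pi r\sqrt n}c\Big)dr,\qquad\|\psi\|_{L^2(I)}=1.
\]
The function $(z\partial_z)^jJ_{k-1}(z)$ is a linear combination of the functions $z^mJ_{k-1+m}(z)$ with $0\le m\le j$. Plancherel's theorem for the Hankel transform gives
\[
\int_{U/2}^{2U}\Big|\int_I\psi(r)r^mJ_{k-1+m}(2\pi ry)\,dr\Big|^2\frac{dy}y\ll_mU^{-2}.
\]
Hence $\|(c\partial_c)^jf\|_\times\ll_jU^{j-1}$. Proposition~\ref{prop:main} with $M\asymp U^{-1}$ and $Z\asymp U$ gives the bound $n^\ep\mA(n)^{1/2}\ll n^{\vartheta+\ep}$. This proves part (2) of both theorems.\qed

\section{Proof of Theorem~\ref{thm:avg}}\label{sec:avg}

In this section $n$ runs over $N\le n<2N$.

\subsection{The upper bound}

Let $P=1$ if $d=3$, and let $1\le P\le N$ if $d=4$. Write $PI$ for the dilate of $I$ by $P$. We shall show that for $C\ll N^{20}$
\begin{equation}\label{eq:avgC}
\sum_n\sup_{r\in PI}|\mS_C(r^2,r,n)|^2\ll P^2N^{1+\ep}.
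\end{equation}
With \eqref{eq:tail}, the case $P=1$ gives the upper bound on $I$. For $d=4$ the factor $P^2$ is cancelled by the factor $r^{-2}$ in $|B_{4,n}(r)|^2$. Taking $I=[r_0,2r_0]$ and summing over dyadic $P$ then covers $r_0\le r\le r_0N$. Larger $r$ are covered by Theorem~\ref{thm:4}(1).

Put $U=\sqrt N/C$. The fractions $a'/c$ with $\gamma\in\mR_c$ and $c\le2C$ are $\gg C^{-2}$ apart modulo $2$. So the large sieve \cite[Theorem 7.7]{IK} gives, for any coefficients $z_\gamma$,
\begin{equation}\label{eq:ls}
\sum_n\Big|\sum_{c\le2C}\sum_{\gamma\in\mR_c}z_\gamma e^{\pi ina'/c}\Big|^2\ll(N+C^2)\sum_\gamma|z_\gamma|^2.
\end{equation}

\subsubsection*{Case $U\ge1$}
We have $\mS_C(x,r,n)=\Sigma_n(r\sqrt{n/N})$, where
\[
\Sigma_n(t)=\sum_c\eta\Big(\frac cC\Big)\frac{K(x,n,c)}cJ_{k-1}\Big(\frac{2\pi t\sqrt N}c\Big).
\]
For $t\asymp P$ and $j=0,1$, the bound \eqref{eq:ls} gives $\sum_n|\Sigma_n^{(j)}(t)|^2\ll NU^{2j}/(PU)$. Hence
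\[
\sum_n\sup_{t\asymp P}|\Sigma_n(t)|^2\ll\sum_n\int_{t\asymp P}\big(|\Sigma_n|^2+|\Sigma_n\Sigma_n'|\big)dt\ll N.
\]
Now \eqref{eq:avgC} follows from \eqref{eq:freeze}, since $\mathcal X_{PI}$ has area $O(P^2)$.

\subsubsection*{Case $U<1$, $d=4$}
Here $Y\ll P$ in \eqref{eq:spec}, so $|\mS_C(r^2,r,n)|^2\ll N^\ep P^2\mA(n)$ for $r\in PI$. We conclude by the second part of Proposition~\ref{prop:A}.

\subsubsection*{Case $U<1$, $d=3$}
By \eqref{eq:freeze} we may fix $x\in\mathcal X_I$. Expanding $J_{1/2}$ in its power series separates $r\sqrt n$ from $c$ and produces a factor $O(U^{1/2})$. It is therefore enough to show that
\begin{equation}\label{eq:linnik}
\sum_n\Big|\sum_cf\Big(\frac cC\Big)\frac{K(x,n,c)}c\Big|^2\ll N^{1+\ep}U^{-1}
\end{equation}
for smooth $f$ supported in $[\frac12,2]$ with $\|f\|_{C^2}\le1$.

Let $L=U^{-2}$. The difference $K(x,n,c)-K_{h_L}(n,c)$ involves only matrices with $1\le c-|a|\le cU^2$. There are $O(C^2U^2)=O(N)$ of them with $c\le2C$, so by \eqref{eq:ls} they contribute $O(N)$ to \eqref{eq:linnik}.

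For $K_{h_L}$ we use \eqref{eq:hL}. Consider the seed $F=e^{\pi ilu}c^{-1}f(cU)\omega(v)$ of type $(1/U,1)$, with $\omega$ as in the proof of Proposition~\ref{prop:main}. Since $|\int\omega(v)e^{-\pi inv/N}dv|\gg1$, formula \eqref{eq:unfold} and Bessel's inequality give
\begin{equation}\label{eq:horo}
\sum_n\Big|\sum_cf\Big(\frac cC\Big)\frac{K(l,n,c)}c\Big|^2\ll N\int_{-1}^1|P_F(\bn(v)\ba(1/N))|^2\,dv.
\end{equation}
By the Sobolev inequality, $|P_F(g)|^2\ll\sum_{\mathsf D}\int_{\mathcal O}|P_{\mathsf DF}(gg')|^2dg'$. Here $\mathcal O$ is a fixed compact neighbourhood of the identity, and $\mathsf D$ runs over monomials of degree at most $2$ in the operators \eqref{eq:fields}. So the integral in \eqref{eq:horo} is
\[
\ll\frac1N\sum_{\mathsf D}\int_{|\re gi|\ll1,\ \im gi\asymp1/N}|P_{\mathsf DF}(g)|^2\,dg\ll\sum_{\mathsf D}\|P_{\mathsf DF}\|^2,
\]
because every $\Gamma$-orbit has $O(N)$ points in the region of integration \cite[Lemma 2.10]{Iw}. By \eqref{eq:fields} we have $\|\mathsf DF\|\ll(1+|l|/L)^2$. Lemma~\ref{lem:norm}(2) now bounds \eqref{eq:horo} by $N^{1+\ep}U^{-1}(1+|l|/L)^{4+\ep}$. Summing over $l$ by Minkowski's inequality and \eqref{eq:hL} with $j=3$ proves \eqref{eq:linnik}.

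\subsection{The lower bound}

Now put $U=N^\ep$, and restrict $c$ to one parity. Fix a non-zero smooth $\psi_0\ge0$ supported in $I$, and let
\[
\psi(r)=r^{\frac12}\psi_0(r)e^{-2\pi iUr},\qquad V(u,y)=\int_I\psi(r)e^{\pi ir^2u}J_{k-1}(2\pi ry)\,dr\quad(|u|\le1).
\]
Clearly $\partial_y^jV\ll_j1$ for $y\ge1$. Integration by parts gives $V\ll_AU^{-A}$ for $y\notin[U/2,2U]$; here we use Poisson's integral for $J_{k-1}$ when $y<U/2$, and Hankel's expansion when $y>2U$. The leading term of Hankel's expansion also shows that $|V|\gg U^{-1/2}$ for $|u|,|y-U|\le c_0$, with a small constant $c_0>0$.

Let $\beta(n)$ be the integral against $\psi$ of the subseries of \eqref{eq:S} with the chosen parity. By \eqref{eq:tail} and the decay of $V$,
\[
\beta(n)=\sum_{\sqrt N/(2U)\le c\le3\sqrt N/U}\frac1c\sum_{\gamma\in\mR_c}\overline{\nu(\gamma)}\,V\Big(\frac ac,\frac{\sqrt n}c\Big)e^{\pi ina'/c}+O(N^{-1}).
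\]
We square the main term and sum over $n$ against a fixed non-negative smooth bump function of $n/N$ supported in $(1,2)$. Distinct frequencies $a'/c$ are $\gg U^2/N$ apart modulo $2$, while each derivative of the amplitude in $n$ costs $O(U/N)$. By Poisson summation the off-diagonal terms are negligible.

On the diagonal, for each $n$ there are $\gg N/U^3$ matrices with $|a/c|\le c_0$ and $|\sqrt n/c-U|\le c_0$. Each contributes $\gg U/N$. Hence $\sum_n|\beta(n)|^2\gg N/U^2$. Since $n^{(k-1)/2}|\beta(n)|$ is $O(\|B_{d,n}\|_{L^2(I)})$ for even $c$, and $O(\|\wB_{d,n}\|_{L^2(I)})$ for odd $c$, the lower bound follows.\qed

\section{Proof of Theorem~\ref{thm:4}(3)}\label{sec:lower}

Let $d=4$. By Theorems~\ref{thm:4}(2) and~\ref{thm:avg}, the upper limit lies in $[\frac12,\frac12+\theta]$. It remains to prove the following.

\begin{proposition}\label{prop:conv}
If $\sigma>0$ and $\|B_{4,n}\|_{L^2(I)}\ll n^{\frac12+\sigma}$, then $\theta\le\sigma$.
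\end{proposition}

\subsection{A spectral expansion}

Fix an open interval $I'\subset\{r^2:r\in I\}$ that contains no integer. For $w\in C_c^\infty(I')$ put
\[
\mB(n)=\frac1{2\pi\sqrt n}\int w(x)\sqrt x\,B_{4,n}(\sqrt x)\,dx=\sum_{2\mid c}\int w(x)\frac{K(x,n,c)}{2c}J_1\Big(\frac{2\pi\sqrt{xn}}c\Big)dx.
\]
Implied constants may now depend on $w$. For even $c$ and $l\in\Z$, the sum $K(l,n,c)$ is the classical Kloosterman sum $S(l,n;2c)$. Let $L_1\ge n$ be dyadic. Partial summation gives
\[
e^{\pi ixu}=\frac{\sin\pi x}\pi\sum_{|l|<L_1}\frac{(-1)^le^{\pi ilu}}{x-l}+O\Big(\frac1{L_1(1-|u|)}\Big)\qquad(|u|<1).
\]
We insert this in $K(x,n,c)$ and use $J_1(z)\ll\min(1,z)$. The moduli $c\le L_1^2$ produce an error $O(\sqrt n\,L_1^{-1}\log^2(2L_1))$. For $c>L_1^2$ we bound both $K(x,n,c)$ and its approximation by \eqref{eq:weil}, which gives an error $O(n^{1/2+\ep}L_1^{-1+\ep})$. The Ramanujan sums with $l=0$ contribute $O(n^\ep)$. Thus
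\begin{equation}\label{eq:trunc}
\mB(n)=\sum_{0<|l|<L_1}\sum_{4\mid c}\frac{S(l,n;c)}c\,\varphi_l\Big(\frac{4\pi\sqrt{|l|n}}c\Big)+O(n^\ep),
\end{equation}
where
\[
\varphi_l(z)=\frac{(-1)^l}\pi\int\frac{w(x)\sin\pi x}{x-l}J_1\big(z\sqrt{x/|l|}\big)dx.
\]
Note that $\varphi_l(z)=|l|^{-1}V_l(z/\sqrt{|l|})$, where the $V_l$ lie in a bounded set of odd Schwartz functions.

By the Kuznetsov formula for $\Gamma_0(4)$ \cite[Theorems 9.5 and 9.8]{Iw}, the sum over $c$ in \eqref{eq:trunc} equals
\[
\int\overline{\rho_\varpi(l)}\rho_\varpi(n)\,\langle\varphi_l,\mJ_\varpi^{\sgn l}\rangle\,d\mu(\varpi),\qquad\langle\varphi,\mJ\rangle=\int_0^\infty\varphi(z)\mJ(z)\frac{dz}z.
\]
In this section $\varpi$ runs over orthonormal bases of Maass and holomorphic cusp forms and over the Eisenstein series, and the $\rho_\varpi(l)$ are their normalized Fourier coefficients. Up to non-zero absolute constants, the kernels for spectral parameter $t$ are
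\[
\mJ^+(z)=\frac{J_{2it}(z)-J_{-2it}(z)}{\sinh\pi t},\qquad\mJ^-(z)=\cosh(\pi t)K_{2it}(z).
\]
For weight $\kappa$ they are $\mJ^+=i^\kappa J_{\kappa-1}$ and $\mJ^-=0$. Maass cusp forms on $\Gamma_0(4)$ have $t>0$ \cite{Hu}. The spectral large sieve \cite[Theorem 2]{DI} states that
\begin{equation}\label{eq:DI}
\int_{T_\varpi\le T}\Big|\sum_{L\le|l|<2L}z_l\rho_\varpi(l)\Big|^2d\mu\ll(T^2+L^{1+\ep})\sum_l|z_l|^2.
\end{equation}

For dyadic $L$ put
\[
\beta_\varpi(L)=\sum_{L\le|l|<2L}\overline{\rho_\varpi(l)}\,\langle\varphi_l,\mJ_\varpi^{\sgn l}\rangle.
\]
These numbers do not depend on $n$, and
\begin{equation}\label{eq:expansion}
\mB(n)=\sum_{L<L_1}\int\beta_\varpi(L)\rho_\varpi(n)\,d\mu+O(n^\ep).
\end{equation}

\begin{lemma}\label{lem:beta}
Let $T\ge1$ and $\xi=T/\sqrt L$. Then
\[
\Big(\int_{T\le T_\varpi<2T}|\beta_\varpi(L)|^2\,d\mu\Big)^{\frac12}\ll L^\ep T^{-1}\min(\xi,\xi^{-1})^{\frac14}.
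\]
\end{lemma}

\begin{proof}
On $\re s=\frac14$, the Mellin transforms $\widetilde\mJ(s)$ of the three non-zero kernels are, up to bounded factors,
\[
\cos(\tfrac{\pi s}2)\Gamma(\tfrac s2+it)\Gamma(\tfrac s2-it),\qquad
\cosh(\pi t)\Gamma(\tfrac s2+it)\Gamma(\tfrac s2-it),\qquad
\frac{\Gamma(\frac{\kappa-1+s}2)}{\Gamma(\frac{\kappa+1-s}2)}.
\]
By Stirling's formula they are $O((1+|s|)T^{-3/4})$. We have
\[
\langle\varphi_l,\mJ\rangle=\frac1{2\pi i}\int_{(1/4)}|l|^{-1-\frac s2}\,\widetilde V_l(-s)\,\widetilde\mJ(s)\,ds,
\]
and $\widetilde V_l(-s)$ decays rapidly, uniformly in $l$. We apply \eqref{eq:DI} for each $s$ and each sign of $l$. This bounds the left side in the lemma by
\[
L^\ep(T+L^{\frac12})L^{-\frac58}T^{-\frac34}=L^\ep T^{-1}(1+\xi)\xi^{\frac14},
\]
which suffices for $\xi\le4$.

For $\xi>4$ we use the operator $\mathsf B^\pm=(z\partial_z)^2\pm z^2$. It is symmetric for $\langle\cdot,\cdot\rangle$, and $\mJ^\pm_\varpi$ is an eigenfunction with eigenvalue of size $\asymp T^2$. The functions $L^{-1}\mathsf B^\pm\varphi_l$ have the same form as the $\varphi_l$. So the previous bound improves by a factor $\xi^{-2}$.
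\end{proof}

\subsection{Every Maass form contributes}

For a Maass newform $f$, let $E_f$ be the span of its shifts on $\Gamma_0(4)$. We take our basis of Maass forms to be a union of bases of the spaces $E_f$.

\begin{lemma}\label{lem:nonzero}
For a Maass form $\varpi$ the series $\beta_\varpi=\sum_L\beta_\varpi(L)$ converges absolutely. For each $f$, the linear map $w\mapsto\sum_{\varpi\in E_f}\beta_\varpi\varpi$ from $C_c^\infty(I')$ to $E_f$ is onto.
\end{lemma}

\begin{proof}
Let $t$ be the spectral parameter of $f$, and put $Q^\pm(b)=\int_0^\infty J_1(bz)\mJ^\pm(z)\,dz/z$. By \cite[(10.43.26)]{DLMF}, $Q^-(b)$ is a non-zero constant times
\[
b\cdot{}_2F_1(\tfrac12+it,\tfrac12-it;2;-b^2).
\]
By \cite[(10.22.56)]{DLMF}, for $b<1$ we have
\[
\int_0^\infty J_1(bz)J_{\pm2it}(z)\frac{dz}z=\frac b2\cdot{}_2F_1(\tfrac12+it,\tfrac12-it;2;b^2)
\]
for both signs, so that $Q^+(b)=0$. For $b>1$, the same formula expresses $Q^+(b)$ as a linear combination of the two functions
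\[
b^{\mp2it}\,{}_2F_1(\pm it+\tfrac12,\pm it-\tfrac12;1\pm2it;b^{-2}).
\]
In particular $\langle\varphi_l,\mJ^{\sgn l}\rangle\ll_t|l|^{-3/2}$, which gives the convergence.

Suppose that the map is not onto. Take a non-zero form in $E_f$ orthogonal to its image, with coefficients $\rho(l)$. Since $\sin\pi x\ne0$ on $I'$, the function
\[
\Psi(x)=\sum_{0<l\le\inf I'}\frac{(-1)^l\overline{\rho(l)}}{x-l}Q^+\big(\sqrt{x/l}\big)+\sum_{l\ge1}\frac{(-1)^l\overline{\rho(-l)}}{x+l}Q^-\big(\sqrt{x/l}\big)
\]
vanishes on $I'$. By the formulas above, $\Psi$ continues analytically from $I'$ to the upper half-plane. So it vanishes there too.

The form is even or odd, so $\rho(-l_0)\ne0$ for some $l_0\ge1$. Let $x$ tend to $-l_0$ from the upper half-plane. Gauss's formula gives
\[
{}_2F_1(\tfrac12+it,\tfrac12-it;2;1)=|\Gamma(\tfrac32+it)|^{-2}\ne0.
\]
Hence the term $l=l_0$ of the second sum is unbounded, while the sum of all other terms stays bounded. This is a contradiction.
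\end{proof}

\subsection{Proof of Proposition~\ref{prop:conv}}

The hypothesis gives $\mB(n)\ll n^\sigma$ for every $w$. Suppose that $\sigma<\theta$, so that in particular $\sigma<\frac18$. Then there are a prime $p$ and a Maass newform $f_0$ with $|\lambda_{f_0}(p)|>p^\sigma+p^{-\sigma}$. Let $\mathcal F$ be the set of all Maass newforms of level dividing $4$ that satisfy this inequality at $p$. For $f\in\mathcal F$ the prime $p$ does not divide the level, and
\begin{equation}\label{eq:satake}
\lambda_f(p^j)=\frac{\alpha_f^{j+1}-\alpha_f^{-j-1}}{\alpha_f-\alpha_f^{-1}},\qquad\alpha_f\in\R,\quad p^\sigma<|\alpha_f|\le p^\theta.
\end{equation}
Call $\varpi$ \emph{large} if $\varpi\in E_f$ for some $f\in\mathcal F$. As in \S\ref{sec:w2}, a cusp form $\varpi$ attached to a newform $f$ satisfies
\begin{equation}\label{eq:oldforms}
\rho_\varpi(n)=\sum_{e\mid(4,n)}z_{\varpi,e}\lambda_f(n/e),\qquad z_{\varpi,e}\ll T_\varpi^\ep.
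\end{equation}
By Lemma~\ref{lem:nonzero} we can choose $w$ so that $\sum_{\varpi\in E_{f_0}}\beta_\varpi\rho_\varpi(n)=\lambda_{f_0}(n)$ for all $n\ge1$.

We first show that $\mathcal F$ is sparse, by the usual density argument. Apply \eqref{eq:DI} with the single index $l=p^j\asymp T^2$. By \eqref{eq:HL} and $|\lambda_f(p^j)|\ge p^{j\sigma}$, each $f\in\mathcal F$ with $T_f\le T$ contributes $\gg T^{4\sigma-\ep}$. So there are $O(T^{2-4\sigma+\ep})$ such $f$. By Cauchy--Schwarz and Lemma~\ref{lem:beta},
\begin{equation}\label{eq:large}
\sum_{\varpi\text{ large}}T_\varpi^\ep|\beta_\varpi(L)|\ll L^\ep\sum_{T\text{ dyadic}}T^{-2\sigma+\ep}\min(\xi,\xi^{-1})^{\frac14}\ll L^{-\sigma+\ep}.
\end{equation}

Fix $m$ coprime to $2p$, and take $n=mp^j$ and $L_1\asymp n^{1/\sigma}$ in \eqref{eq:expansion}. If $\varpi$ is not large, then $\rho_\varpi(n)\ll_mn^{\sigma+\ep}T_\varpi^\ep$. By Cauchy--Schwarz and Lemma~\ref{lem:beta}, all these $\varpi$ together contribute $O_m(n^{\sigma+\ep})$. For the large $\varpi$, the bound \eqref{eq:large} lets us extend the sum to all $L$ with an error $O(1)$. Therefore
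\[
\sum_{\varpi\text{ large}}\beta_\varpi\rho_\varpi(mp^j)\ll_mp^{j(\sigma+\ep)}.
\]
We insert \eqref{eq:oldforms} and \eqref{eq:satake}. By \eqref{eq:large} the terms with $\alpha_f^{-j}$ contribute $O_m(1)$, and we obtain
\begin{equation}\label{eq:powersum}
\sum_{f\in\mathcal F}\kappa_f\lambda_f(m)\alpha_f^j\ll_mp^{j(\sigma+\ep)}\qquad(j\ge2).
\end{equation}
Here the $\kappa_f$ are independent of $m$ and $j$, and $\sum_f|\kappa_f|<\infty$. Our choice of $w$ gives $\kappa_{f_0}=(1-\alpha_{f_0}^{-2})^{-1}\ne0$.

The function
\[
\Phi(z)=\sum_{f\in\mathcal F}\frac{\kappa_f\lambda_f(m)}{1-\alpha_fz}
\]
is holomorphic off the real axis and near $0$. By \eqref{eq:powersum} it extends holomorphically to the disc $|z|<p^{-\sigma}$, which contains $z_0=1/\alpha_{f_0}$. So $y\,\Phi(z_0+iy)\to0$ as $y\to0^+$. By dominated convergence,
\[
\sum_{f\in\mathcal F,\ \alpha_f=\alpha_{f_0}}\kappa_f\lambda_f(m)=0\qquad\text{for all }m\text{ coprime to }2p.
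\]

Now place the mass $\kappa_f$, for each $f$ in this sum, at the point $(\lambda_f(q))_q$ of the compact space $\prod_q[-2\sqrt q,2\sqrt q]$, where $q$ runs over the primes not dividing $2p$. By the Hecke relations, the resulting finite measure annihilates all polynomials. By the Stone--Weierstrass theorem it is zero. The points are distinct by strong multiplicity one, so $\kappa_{f_0}=0$. This contradiction proves Proposition~\ref{prop:conv} and completes the proof of Theorem~\ref{thm:4}.\qed

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:4} places the growth exponent of $\sup_{r\in I}|B_{4,n}(r)|$ between $\frac12+\theta$ and $\frac7{12}+\frac{2\theta}3$. We have not closed this gap, even assuming $\theta=0$. It comes from the factor $(1+Y)^{1/2}$ in \eqref{eq:spec}, which reflects the oscillation of the Bessel function for $c<\sqrt n$. Averaging over $r$ or over $n$ removes this factor. For a single pair $(r,n)$ and $\theta=0$, the critical moduli have size $n^{1/3}$. This is the same range that produces the term $(mn)^{1/6}$ in the bound of Sarnak and Tsimerman \cite{ST}.

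In dimension $3$, suppose that $\theta=0$ and that the Lindel\"of hypothesis holds for the $L$-functions in \eqref{eq:weyl} and \eqref{eq:cubic}. Then the proof of Proposition~\ref{prop:A} gives $\mA(n)\ll n^\ep$. Section~\ref{sec:upper} then gives the conjectured exponent $\frac14$ in $L^2(I)$, and the exponent $\frac13$ pointwise. We do not know whether, conversely, \eqref{eq:conj} for $d=3$ implies the Lindel\"of hypothesis for quadratic twists.

\end{document}
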